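\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\K}{\kappa}

\begin{document}

\begin{frontmatter}

\title{On the genus of sparse semigroups and of numerical semigroups with bounded leaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contiero, Moreira and Veloso proved that, apart from an explicit family, a sparse semigroup with Frobenius number $2g-\K$ has genus $g\le 2\K-1$. We extend their theorem to all numerical semigroups. If subsequent gaps differ by at most $\lambda$, then, barring a congruence obstruction, $4g\le(\lambda^2+\lambda+2)\K+\lambda^2-3\lambda-2$, and we find all cases of equality. For sparse semigroups we carry the structure theory from genus $2\K-1$ down to about $11\K/6$ for even $\K$ and $7\K/4$ for odd $\K$, and we determine both thresholds exactly. We also give a sharp bound for each multiplicity. The main tool is Kneser's addition theorem.
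\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\sH$ be a numerical semigroup with gaps $\ell_1<\dots<\ell_g$ and multiplicity $m$, and write its Frobenius number as $F=\ell_g=2g-\K$. A nongap is \emph{small} if it is less than $F$. A pair $(\ell_i,\ell_{i+1})$ is a \emph{leap}, and $\sH$ is \emph{$\lambda$-sparse} if $\ell_{i+1}-\ell_i\le\lambda$ for all $i$. The $2$-sparse semigroups, simply called \emph{sparse}, include the Arf semigroups and go back to Munuera--Torres--Villanueva \cite{MTV}. The general notion is due to Tizziotti--Villanueva \cite{TV}. Every numerical semigroup is $\lambda$-sparse for some $\lambda$.

We ask how large $g$ can be when $\K$ is given. For sparse semigroups with $\K=2r$, it was shown in \cite[Theorem 3.1]{MTV} that $g\le 6r-m$ whenever $g\ge4r-1$. Contiero--Moreira--Veloso \cite[Section 3]{CMV} proved that $g\le4r-1$ if $\K=2r$, and that $g\le 4r+1$ if $\K=2r+1$ and some small nongap is odd. They also classified the \emph{limit} sparse semigroups, those with $g=2\K-1$. Later work describes certain families with even Frobenius number \cite{TV2} and counts semigroups by genus and longest leap \cite{AB}. As far as we know, the bounds of \cite{CMV} are the best general ones available, and no analogue was known for $\lambda\ge3$.

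In Section \ref{sec:lambda} we attach a period to the last leaps of $\sH$ and bound $F$ in terms of it (Theorem \ref{periodThm}). One class has to be left out. We call $\sH$ \emph{exceptional} if $m$ has a divisor $e\ge2$ such that every gap larger than $F-m$, and no nongap smaller than $F/2$, is congruent to $F$ modulo $e$. An exceptional sparse semigroup has odd Frobenius number and only even small nongaps, so it belongs to the family left out in \cite{CMV}. The proof applies Kneser's theorem to residues of nongaps. This device was used for the Frobenius problem by Erd\H{o}s--Graham \cite{EG} (see also \cite{Dix} and \cite{CHMZ}), where $F$ is bounded in terms of the generators.

In Section \ref{sec:limit} we remove the sparseness hypothesis from the theorem of \cite{CMV}: every non-exceptional $\lambda$-sparse semigroup satisfies
\begin{equation}\label{mainBound}
4g\le(\lambda^2+\lambda+2)\K+\lambda^2-3\lambda-2 .
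\end{equation}
For $\lambda=2$ this reads $g\le2\K-1$. For each $\lambda\ge3$ and each odd $\K\ge3$, exactly one such semigroup gives equality (Theorem \ref{limitThm}).

Section \ref{sec:sparse} returns to sparse semigroups and goes below the limit $g=2\K-1$. We first give a bound which depends on the multiplicity and is attained infinitely often for every $m\ge3$ (Theorem \ref{multThm} and Corollary \ref{multCor}). In it the slope $2$ becomes $\frac32+\frac1{p-1}$, where $p$ is the least odd prime factor of $m$, or $\frac32$ if there is none. We then obtain bounds free of $m$. Suppose that not all small nongaps are multiples of $3$. If $\K=2r\ge6$, then
\[
3g\le 11r-\varepsilon_r,\qquad \varepsilon_r=3,5,1\ \text{ for }\ r\equiv0,1,2\pmod 3,
\]
and this is attained for every $r\ge3$ (Theorem \ref{evenThm}). If $\K=2r+1$, then either the nongaps in $[m,F-m]$ all have the same parity, or
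\[
g\le\lfloor 7r/2\rfloor+2,
\]
and this is attained for every $r\ge4$ (Theorem \ref{oddThm}). Here we combine Theorem \ref{periodThm} with a refinement of the count of reflected leaps in \cite{CMV}.

The last section interprets \eqref{mainBound} at Weierstrass points and lists what remains open.

\section{$\lambda$-sparse semigroups}\label{sec:lambda}

Throughout, $0\in\N$, intervals consist of integers, and $\sH_F=\{0,F+1,F+2,\dots\}$. We fix $\lambda\ge2$ and a $\lambda$-sparse semigroup $\sH$ of genus $g\ge1$.

The canonical ideal $K=\{x\in\Z\,;\,F-x\notin\sH\}$ satisfies $\sH\subseteq K\subseteq\N$ and $K+\sH\subseteq K$. The set $E=K\setminus\sH$ consists of the gaps $x$ for which $F-x$ is also a gap. Hence it is invariant under $x\mapsto F-x$, and
\[
|E|=g-(F+1-g)=\K-1 .
\]

We record the last leaps of $\sH$ in the $m$-periodic set
\[
P=\{x\in\Z\,;\,\text{no small nongap is congruent to $F-x$ modulo $m$}\}.
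\]
Since $\sH+m\subseteq\sH$, we have $P\cap[0,m]=K\cap[0,m]$. Thus $0\in P$, and subsequent elements of $P$ differ by at most $\lambda$. Also $F\notin P$, because $0$ is a small nongap.

Let $d$ be the least positive period of $P$. It divides $m$ and does not divide $F$, and we may replace $m$ by $d$ in the definition of $P$. Write
\[
P\cap[0,d-1]=\{0=x_0<x_1<\dots<x_k\},
\]
so that $x_i\le i\lambda$ and $d\le\lambda(k+1)$. We call $\sH$ \emph{tight} if $d>\lambda k$.

In these terms, $\sH$ is exceptional if and only if, for some $e\ge2$, we have $P\subseteq e\Z$ and no nongap smaller than $F/2$ is congruent to $F$ modulo $e$. Such an $e$ is at most $\lambda$.

\begin{lemma}\label{kLemma}
If $\sH$ is not exceptional, then $k\ge1$ and $d\le\lambda k+\lambda-1$.
\end{lemma}

\begin{proof}
If $k=0$, then $P=d\Z$ and $\sH$ is exceptional with $e=d$. If $d=\lambda(k+1)$, then $P=\lambda\Z$, and again $k=0$.
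\end{proof}

We use Kneser's theorem \cite{Kn} in the following form (see \cite[Chapter 4]{Na}). If $X,Y$ are nonempty subsets of a finite abelian group and $G$ is the stabilizer of $X+Y$, then $|X+Y|\ge|X|+|Y|-|G|$.

\begin{lemma}\label{kneserLemma}
Suppose that $\sH$ is not exceptional. Let $X,Y\subseteq\Z/d\Z$ be such that $X+Y$ contains the class of every nongap smaller than $F/2$, and the class of no element of $F-P$. Then
\[
d-|X|-|Y|\ge\min\{k,\,d/\lambda\}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the set of integers $x$ such that the class of $F-x$ is not in $X+Y$. Then $P\subseteq C\ne\Z$. Let $e\ge2$ be the least period of $C$, a divisor of $d$, and let $w$ be the number of elements of $C$ in a period. The stabilizer of $X+Y$ has order $d/e$, and $|X+Y|=d-wd/e$. By Kneser's theorem,
\[
d-|X|-|Y|\ge(w-1)d/e .
\]
If $w=1$, then $C=e\Z$ and $\sH$ is exceptional. So $w\ge2$. If $C=P$, then $e=d$ and $w=k+1$, and we are done.

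Otherwise take $x\in C\setminus P$. Its two neighbours in $C$ lie in an interval whose ends are subsequent elements of $P$, so they differ by at most $\lambda$. Each of the other $w-2$ differences which make up a period of $C$ is at most $\lambda$. Hence $e\le(w-1)\lambda$, that is, $(w-1)d/e\ge d/\lambda$.
\end{proof}

\begin{theorem}\label{periodThm}
Let $\sH$ be a non-exceptional $\lambda$-sparse semigroup, and put $\sigma=\K+1-2m/d$, so that $\sigma\le\K-1$.
\begin{enumerate}
\item If $\sH$ is tight, then $F+\lambda\le d\,(\lambda-1+\sigma/k)$. Equality implies that $x_i=i\lambda$ for $0\le i\le k$.
\item If $\sH$ is not tight, then $F+\lambda<(\lambda-1)d+\lambda\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $L=\min\{\lambda k,d\}$ and $T=F+d-1-L$. Then $x_k\le L$ and $T\ge F-1$. For $t\ge0$, let $W_t\subseteq\Z/d\Z$ be the set of classes of the nongaps in $[0,t]$.

The least nongap congruent to $F-x_i$ modulo $d$ is $F-x_i+d>T$. So $W_T$ contains the class of no element of $F-P$. For $0\le t\le T$ we have
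\[
W_t\cup W_{T-t}\subseteq W_t+W_{T-t}\subseteq W_T
\]
and $\max\{t,T-t\}\ge(F-1)/2$. Thus Lemma \ref{kneserLemma} gives
\begin{equation}\label{pairIneq}
(d-|W_t|)+(d-|W_{T-t}|)\ge d+L/\lambda\qquad(0\le t\le T).
\end{equation}

To sum the left-hand side, consider the semigroup $\sH^*=\sH+d\N$. Its genus $g^*$ is at most $g-(m/d-1)$, so $2g^*-F-1\le\sigma$. The number $d-|W_t|$ counts the integers $y\notin\sH^*$ with $y\le t\le y+d-1$. Letting $t$ run through $\N$, we get $dg^*+d(d-1)/2$ such pairs $(y,t)$, the second term coming from negative $y$.

A pair with $t>T$ has $y=F-x$ with $0\le x<L$. For these $x$, the condition $F-x\notin\sH^*$ means that $x\in P$, and then there are exactly $L-x$ values of $t>T$, because $T+1\ge F$. Therefore
\[
\sum_{t=0}^{T}(d-|W_t|)=dg^*+\frac{d(d-1)}2-\Sigma,\qquad\text{where }\ \Sigma=\sum_{i=0}^k(L-x_i).
\]
Summing \eqref{pairIneq} over the $F+d-L$ values of $t$ and rearranging, we obtain
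\begin{equation}\label{sumIneq}
d(\sigma+L)\ge\frac L\lambda(F+d-L)+2\Sigma .
\end{equation}

Let $j=\lceil L/\lambda\rceil\le k$. As $x_i\le\min\{i\lambda,L\}$,
\[
2\Sigma\ge2\sum_{i=0}^{j-1}(L-i\lambda)
=\frac{L(L+\lambda)+(\lambda j-L)(L-\lambda j+\lambda)}{\lambda}\ge\frac{L(L+\lambda)}\lambda .
\]
Equality requires $x_i=i\lambda$ for $i<j$, and $x_k=L$. Substituting in \eqref{sumIneq} gives
\[
F+\lambda\le(\lambda-1)d+\lambda d\sigma/L .
\]
If $\sH$ is tight, then $L=\lambda k$ and $j=k$, which proves (1). Otherwise $L=d>x_k$, so the inequality is strict, which proves (2).
\end{proof}

The next family shows that the first inequality cannot be improved.

\begin{proposition}\label{exampleProp}
Let $d>\lambda$ be prime to $\lambda$, and let $h\ge1$. Put $k=\lfloor d/\lambda\rfloor$ and $F=(\lambda-1+2h)d-\lambda$. Then
\[
\sL(\lambda,d,h)=d\N\,\cup\,\{id+\lambda s\,;\,i\ge h,\ 1\le s\le d-k-2\}\,\cup\,\sH_F
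\]
is a non-exceptional $\lambda$-sparse semigroup with multiplicity $d$, Frobenius number $F$ and $\K=2hk+1$. It gives equality in Theorem \ref{periodThm} (1).
\end{proposition}

\begin{proof}
We have $2hd+\lambda s=F+d-\lambda(d-1-s)$, which exceeds $F$ for $s\ge d-k-1$ and is less than $F$ for smaller $s$. In particular, the set is additively closed. Its least element $w_s$ congruent to $\lambda s$ modulo $d$ is $0$ for $s=0$, is $hd+\lambda s$ for $1\le s\le d-k-2$, and is $2hd+\lambda s$ for $d-k-1\le s\le d-1$.

The largest $w_s$ is $F+d$, so the Frobenius number is $F$. Counting gaps class by class,
\[
g=\frac1d\sum_{s=0}^{d-1} w_s-\frac{d-1}2=\frac{(\lambda-1)(d-1)}2+h(d+k),
\]
whence $\K=2hk+1$.

The classes without small nongaps are those of $F,F-\lambda,\dots,F-k\lambda$. So the semigroup is $\lambda$-sparse, and $P=\{0,\lambda,\dots,k\lambda\}+d\Z$. This set has least period $d$, since $0<d-k\lambda<\lambda$. It contains the coprime numbers $\lambda$ and $d$, so the semigroup is not exceptional. Finally, $\sigma=2hk$ gives the equality.
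\end{proof}

\section{Limit $\lambda$-sparse semigroups}\label{sec:limit}

We now eliminate $d$ and $k$ from Theorem \ref{periodThm}. By analogy with \cite{CMV}, a non-exceptional $\lambda$-sparse semigroup giving equality in \eqref{mainBound} will be called a \emph{limit $\lambda$-sparse semigroup}. The case $\lambda=2$ is that of \cite{CMV} (see also Remark \ref{recoverRem}).

\begin{theorem}\label{limitThm}
Let $\lambda\ge3$, and let $\sH$ be a non-exceptional $\lambda$-sparse semigroup with Frobenius number $2g-\K$. Then
\[
4g\le(\lambda^2+\lambda+2)\K+\lambda^2-3\lambda-2 .
\]
Equality holds if and only if $\K=2k+1$ and $\sH=\sL(\lambda,\lambda k+\lambda-1,1)$ for some $k\ge1$.
\end{theorem}

\begin{proof}
With $S=\K-1=|E|$, the inequality is equivalent to
\[
F+\lambda\le B:=(\lambda+1)\Bigl(\frac{\lambda S}2+\lambda-1\Bigr).
\]
The numbers $x_1,\dots,x_k$ lie in $K\cap[1,m-1]\subseteq E$, so $S\ge k\ge1$. If $F\le2x_k$, then $F+\lambda\le2\lambda S+\lambda<B$, as $\lambda\ge3$.

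Assume that $F>2x_k$. Then the $x_i$ and the $F-x_i$, for $1\le i\le k$, are distinct elements of $E$, and so $S\ge2k$. By Theorem \ref{periodThm},
\[
F+\lambda\le B':=(\lambda k+\lambda-1)\Bigl(\lambda-1+\frac Sk\Bigr).
\]
Here we use Lemma \ref{kLemma} if $\sH$ is tight. If it is not, we use $d\le\lambda k$, and the inequality is strict. The bound now follows from
\[
B-B'=(\lambda-1)(S-2k)\Bigl(\frac\lambda2-\frac1k\Bigr)\ge0 .
\]

Suppose that equality holds. Then $S=2k$, the semigroup is tight, $d=\lambda k+\lambda-1$, and $\sigma=S$, that is, $m=d$. Moreover $x_i=i\lambda$ and $F=(\lambda+1)d-\lambda$. Thus
\[
E=\{\lambda,\dots,k\lambda\}\cup\{F-k\lambda,\dots,F-\lambda\},
\]
where $k\lambda<d$ and $F-k\lambda=d+\lambda(d-k-1)$. Since $\lambda\in K$, we have $\sH+\lambda\subseteq K=\sH\cup E$. Induction on $s$ gives $d+\lambda s\in\sH$ for $0\le s\le d-k-2$. So $\sH$ contains $\sL(\lambda,d,1)$. By Proposition \ref{exampleProp} the two semigroups have the same genus, hence they coincide. The same proposition proves the converse.
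\end{proof}

\begin{remark}
Exceptional semigroups have to be left out. Let $e$ divide $m$, with $2\le e\le\lambda$, and let $b>m$ be prime to $e$. Deleting $e,2e,\dots,m-e$ from the symmetric semigroup $\langle e,b\rangle$ gives a $\lambda$-sparse semigroup of multiplicity $m$ with $\K=2m/e-1$, whose genus tends to infinity with $b$. So the genus of $\lambda$-sparse semigroups of multiplicity $m$ is bounded in terms of $\K$ if and only if $m$ has no prime factor $p\le\lambda$.
\end{remark}

\section{Sparse semigroups below the limit}\label{sec:sparse}

In this section $\lambda=2$. A leap $(t,t+1)$ is \emph{single}, and the number of single leaps is $S=\K-1$ \cite[Theorem 2.1]{CMV}. The gaps $1,\dots,m-1$ show that $S\ge m-2$. If $\sH$ is exceptional, then $P=2\Z$, so $F$ is odd and all small nongaps are even.

\begin{theorem}\label{multThm}
A non-exceptional sparse semigroup satisfies one of the following.
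\begin{enumerate}
\item $2g\le3\K+m-5$, that is, $F+3\le m+2S$.
\item There is an odd divisor $d=2k+1\ge3$ of $m$, not dividing $F$, such that the classes of the small nongaps modulo $d$ form an arithmetic progression of difference $2$ and length $k$, and
\[
2g\le3\K+d+\frac{\K+1-2m}{k}.
\]
In particular, $F+2\le d(1+S/k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\sH$ is not tight, then $F+2<d+2\sigma\le m+2S$, which is (1). If it is tight, then $d=2k+1$ by Lemma \ref{kLemma}. Of the $k+1$ differences in a period of $P$, one equals $1$ and the others equal $2$. So the complement of $F-P$ modulo $d$ is a progression as stated. The inequalities follow from Theorem \ref{periodThm} (1), since $d\sigma/k=2\K+2+(\K+1-2m)/k$ and $\sigma\le S$.
\end{proof}

Note that in case (2) with $k=1$ all small nongaps are multiples of $3$.

\begin{remark}\label{recoverRem}
This contains the bound $g\le2\K-1$ of \cite{CMV}, which is equivalent to $F\le3S+1$. In case (1) we use $m\le S+2$. In case (2) we have $S\ge2k-1$, and so $F+2\le3S+3-(k-1)(S-2k)/k<3S+4$.
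\end{remark}

\begin{corollary}\label{multCor}
Consider the non-exceptional sparse semigroups of a fixed multiplicity $m\ge3$. If $m$ is a power of $2$, then $2g\le3\K+m-5$. Otherwise, let $p$ be the least odd prime factor of $m$. Then, for $\K$ large in terms of $m$,
\[
2g\le3\K+p+\frac{2(\K+1-2m)}{p-1}.
\]
In both cases equality occurs for infinitely many $\K$.
\end{corollary}

\begin{proof}
Among the finitely many bounds in Theorem \ref{multThm}, the stated one has the largest coefficient of $\K$. It remains to give examples.

If $m$ is a power of $2$, take an odd $b>m/2$, and let $f$ be the Frobenius number of the symmetric semigroup $\sH'=\langle m/2,b\rangle$. Put $F=2f+m-1$. Then $2\sH'\cup\sH_F$ has genus $(F+1)/2+(f+1)/2$, so $S=f+1$ and $F+3=m+2S$. It is not exceptional, as the gaps $2f$ and $2f+1$ exceed $F-m$.

Otherwise, take $h\ge m/p$ and delete from $\sL(2,p,h)$ its positive elements smaller than $m$, namely $p,\dots,m-p$. We get a sparse semigroup with $F+2=(2h+1)p$ and $\K=h(p-1)+2m/p-1$, which gives equality. It is not exceptional, as one of the small nongaps $m$ and $m+p$ is odd.
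\end{proof}

Theorem \ref{multThm} is weakest when $m$ is large, so we need bounds which improve as $m$ grows. The idea of reflecting the nongaps in the last single leap is taken from \cite[Section 3]{CMV}. The following form of it takes several runs of gaps into account.

\begin{lemma}\label{reflectLemma}
Let $\sH$ be sparse with $m\ge3$, and let $(t,t+1)$ be its last single leap. If $I_1,\dots,I_n$ are pairwise disjoint, possibly empty, intervals of gaps, then
\[
3S\ge t+2+\sum_{j=1}^n(|I_j|-2).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the number of nongaps in $[0,t+1]$. Each element of this interval is a nongap, the successor of a nongap, or the upper end of a single leap, and these cases exclude each other. So $t+2=2\nu+S$.

For each of the $\nu$ nongaps $x$, the pair $(t-x,t+1-x)$ is a single leap. These pairs are disjoint, since $\sH$ is sparse. Hence at most $|I_j|/2$ of them lie in $I_j$, and $I_j$ contains at least $|I_j|/2-1$ other single leaps. Thus $2S\ge2\nu+\sum_j(|I_j|-2)$. Adding $S$ to both sides gives the result.
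\end{proof}

\begin{proposition}\label{largeMultProp}
Let $\sH$ be a sparse semigroup.
\begin{enumerate}
\item If $F$ is even and $F>2m$, then $F+2m\le4S+4$.
\item If $F$ is odd and $[m,F-m]$ contains nongaps of both parities, then $F+m\le3S+4$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $m\ge3$. Let $(t,t+1)$ be the last single leap. Then $t+1,t+3,\dots,F$ are gaps.

(1): Write $t+1=2a$ and $F=2f$. Half of an even gap is a gap, so $[a,f]$ consists of gaps. Since $m<f$, we get $m<a$. Lemma \ref{reflectLemma}, applied to $[1,m-1]$ and $[a,f]$, gives
\[
3S\ge(2a+1)+(m-3)+(f-a-1).
\]
The interval $[a,2a]$ contains a multiple of $m$, so $2a>f$. Thus the leap $(2a-1,2a)$ lies in neither of the two intervals, and
\[
S\ge(m-2)+(f-a)+1 .
\]
The sum of these inequalities is $4S\ge F+2m-4$.

(2): Now there is no odd nongap in $[t,F+1]$. Let $b$ be the least positive nongap whose parity differs from that of $m$, and let $a\ge m$ be the nongap preceding $b$. Then $m+b$ and $a+b$ are odd nongaps. As $m+b\le F$, we have $m+b<t$, and so $t-a>m$. Put
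\[
I=[a+1,b-1],\qquad J=[t-a,F+1-b].
\]
Both intervals lie above $m$, and $I$ consists of gaps. So does $J$: for $x\in J$, the numbers $x+a$ and $x+b$ lie in $[t,F+1]$, and one of them is odd.

If $I$ and $J$ are disjoint, we apply Lemma \ref{reflectLemma} to $[1,m-1]$, $I$ and $J$. As $|I|+|J|\ge F+1-t$, we get
\[
3S\ge(t+2)+(m-3)+(F-t-3)=F+m-4 .
\]

If they meet, then $J\subseteq I$, because $a$ and $b$ are nongaps. So $2a<t$ and $2b>F+1$. Either $a+b<t$ or $a+b>F+1$, and in both cases
\[
b-a=2b-(a+b)=(a+b)-2a>F+1-t .
\]
Hence $|I|-2\ge F-t-1$, and it suffices to apply the lemma to $[1,m-1]$ and $I$.
\end{proof}

For $F=2g-2r>2m$, part (1) says that $g\le5r-m$, which may be compared with the bound $6r-m$ of \cite{MTV}. We can now treat even Frobenius numbers. Recall that $\varepsilon_r$ is the element of $\{1,3,5\}$ congruent to $11r$ modulo $3$.

\begin{theorem}\label{evenThm}
Let $r\ge3$. Among the sparse semigroups with $F=2g-2r$ whose small nongaps are not all multiples of $3$, the largest genus is $(11r-\varepsilon_r)/3$.
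\end{theorem}

\begin{proof}
For the upper bound, it is enough to show that $3g\ge11r-2$ implies $3g=11r-1$. Here $S=2r-1\ge5$ is odd. So we assume that $3F\ge8S+4$, and we must prove that $3F=8S+6$.

If $F<2m$, then $F\le2m-2\le2S+2$, against the assumption. So $F>2m$, and Proposition \ref{largeMultProp} (1) gives $3m\le2S+4$. Case (1) of Theorem \ref{multThm} would now yield $3F\le8S-5$. Hence case (2) holds, with $d=2k+1$ and $k\ge2$. Put
\[
u=S-3k,\qquad v=F-(4d+2u-2).
\]
Then $v$ is even, and $3d\le2S+4$ shows that $u\ge0$. The inequalities $3F\ge8S+4$ and $F+2\le d(1+S/k)$ become
\[
\frac{2(u-1)}3\le v\le\frac uk\le\frac u2 .
\]
In particular $u\le4$. If $u\ge2$, then $v\ge2$, so $u=4$ and $k=2$, and $S=10$ is not odd. Thus $u\le1$ and $v=0$. If $u=1$, then $F=4d$, but $d$ does not divide $F$. So $u=0$ and $F=8k+2$, that is, $3F=8S+6$.

To attain the bound, let $m=(4r+\varepsilon_r)/3$ and $j=2r-m$. These are odd integers with $m\ge5$, $j\ge1$ and $2j<m$. Put $F=2m+4j$ and $\sH=A_1\cup A_2\cup A_3\cup\sH_F$, where
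\begin{align*}
A_1&=\{m,\,m+2,\dots,m+j-1\},\\
A_2&=\{m+2j+1,\,m+2j+3,\dots,2m+2j-2\},\\
A_3&=\{2m+2j+1,\,2m+2j+3,\dots,F-1\}.
\end{align*}
We have $A_1+A_1\subseteq A_2$ and $A_1+A_2\subseteq A_3\cup\sH_F$, and all other sums of positive elements exceed $F$. So $\sH$ is a sparse semigroup. The first two elements of $A_2$ are not both multiples of $3$. The $A_i$ have $(m+3j)/2$ elements in all, so $g=(3m+5j)/2$. Therefore $\K=m+j=2r$ and $g=5r-m=(11r-\varepsilon_r)/3$.
\end{proof}

For odd Frobenius numbers the threshold is lower, and one more family appears above it.

\begin{theorem}\label{oddThm}
Let $\sH$ be a sparse semigroup with $F=2g-(2r+1)$ and $g>\lfloor7r/2\rfloor+2$. Then one of the following holds:
\begin{enumerate}
\item all small nongaps are multiples of $3$;
\item all nongaps in $[m,F-m]$ have the same parity.
\end{enumerate}
For every $r\ge4$, the conclusion fails for some sparse semigroup with $\K=2r+1$ and $g=\lfloor7r/2\rfloor+2$.
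\end{theorem}

\begin{proof}
We have $S=2r$ and $F\ge5r+4$. Suppose that neither (1) nor (2) holds. Then $\sH$ is not exceptional, and Proposition \ref{largeMultProp} (2) gives $m\le r$. Case (1) of Theorem \ref{multThm} would yield $F\le5r-3$. So case (2) of that theorem holds, with $k\ge2$ and $2k<r$. But then
\[
F+2\le(2k+1)\Bigl(1+\frac{2r}k\Bigr)=5r+5-\frac{(k-2)(r-2k)}k\le5r+5,
\]
a contradiction.

For even $r\ge4$, the semigroup $\sL(2,5,r/2)$ has $\K=2r+1$ and $F=5r+3$, so $g=7r/2+2$. Its nongaps $5$ and $10$ violate (1) and (2).

For odd $r\ge5$, put $m=r+2$, $F=5m-8$ and $\sH=\{m\}\cup A_2\cup A_3\cup A_4\cup\sH_F$, where
\begin{align*}
A_2&=\{2m-2,\,2m,\dots,3m-7\},\\
A_3&=\{3m-4,\,3m-2,\dots,4m-7\},\\
A_4&=\{4m-4,\,4m-2,\dots,5m-9\}.
\end{align*}
We have $2m\in A_2$ and $m+A_2\subseteq A_3$. The sets $m+A_3$ and $A_2+A_2$ lie in $A_4\cup\sH_F$, and all other sums of positive elements exceed $F$. So $\sH$ is a sparse semigroup with $(3m-3)/2$ small nongaps. Thus $g=(7r+3)/2$ and $\K=2r+1$. The nongaps $m$ and $2m-2$ violate (1) and (2).
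\end{proof}

\begin{remark}
The semigroups above the two thresholds are explicit. If all small nongaps are multiples of $3$, then $\sH=3\sH'\cup\sH_F$ for a numerical semigroup $\sH'$. In case (2) of Theorem \ref{oddThm}, let $\mathcal G$ be generated by $m$, the nongaps in $[m,F-m]$, and $\sH_F$. For even $m$ we have $\mathcal G=2\sH'\cup\sH_F$. For odd $m$ we have $F<3m$, and the positive small nongaps of $\mathcal G$ are a set of odd numbers together with their pairwise sums below $F$. In both cases $\sH$ arises from $\mathcal G$ by adjoining integers in $[F-m+1,F-1]$ larger than $m$. Any choice of such integers gives a semigroup, which is sparse provided no two small nongaps are consecutive.
\end{remark}

\section{On Weierstrass points}

Let $Q$ be a point on a smooth complex projective curve of genus $g\ge1$, and let $\sH$ be its Weierstrass semigroup. The nonzero holomorphic differentials vanish at $Q$ to the orders $\ell_1-1,\dots,\ell_g-1$. So each has at least $2g-2-(F-1)=\K-1$ zeros elsewhere, and \eqref{mainBound} gives the following.

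\begin{corollary}
Suppose that $\sH$ is $\lambda$-sparse and not exceptional; the latter holds whenever its multiplicity has no prime factor $p\le\lambda$. Then every nonzero holomorphic differential has at least
\[
\frac{4g-2\lambda(\lambda-1)}{\lambda^2+\lambda+2}
\]
zeros outside $Q$, counted with multiplicity.
\end{corollary}

Our examples are numerical, and we do not know whether this corollary is sharp in general. For $\lambda=2$, the first question below was asked in \cite{CMV}. The other two concern exact values which our bounds do not determine.

\begin{question}
Which of the limit semigroups $\sL(\lambda,\lambda k+\lambda-1,1)$ are Weierstrass semigroups?
\end{question}

\begin{question}
For $\lambda\ge3$ and even $\K$, the inequality \eqref{mainBound} is strict. What is the largest genus in this case?
\end{question}

\begin{question}
Corollary \ref{multCor} gives the largest genus for each $m$ and infinitely many $\K$. What is it for the remaining values of $\K$?
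\end{question}

\end{document}
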